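\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Id}{Id}
\newcommand{\FTCco}{FTC\textsubscript{co}}
\newcommand{\GFTCco}{GFTC\textsubscript{co}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Weak separation on an interval]{A Short Proof that Weak Separation implies Generalized Finite Type on an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Rutar showed that if the self-similar set of an iterated function system of similarities on $\R$ is an interval, then the weak separation condition implies the generalized finite type condition.
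We give a short proof, based on the observation that finiteness need only be tested at the interior endpoints of the first-level intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{S_i\}_{i=1}^k$ be an iterated function system (IFS) of contracting similarities of $\R$, with self-similar set $K$.
When the pieces $S_i(K)$ overlap, two kinds of hypothesis commonly replace the open set condition.
The weak separation condition (WSC), studied by Lau and Ngai \cite{LN} and Zerner \cite{Ze}, bounds the number of distinct pieces of a given size that can gather near a point.
The finite type condition of Ngai and Wang \cite{NW}, and the generalized finite type condition (GFTC) of Lau and Ngai \cite{LN2}, ask that overlapping pieces of similar size occur in only finitely many relative positions.
Hypotheses of the second kind lead to formulas for the dimension of $K$ and to finite combinatorial descriptions of self-similar measures; see \cite{F3, LN2, NW, Ru}.

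If overlap is judged using the interiors of the convex hulls of the pieces, one obtains the convex generalized finite type condition, \GFTCco{}.
It is known that
\begin{equation*}
    \text{\GFTCco{}}\ \Longrightarrow\ \text{GFTC}\ \Longrightarrow\ \text{WSC},
\end{equation*}
and the problem of reversing the last implication goes back to \cite{LN2}.
Feng \cite{F16} proved that the WSC implies the \GFTCco{} when $K$ is an interval and the contraction factors are equal and positive.
K.~E.~Hare, K.~G.~Hare and Rutar \cite{HHR} removed all restrictions on the contraction factors.
They also showed that the \GFTCco{} is equivalent to a property they called the finite neighbour condition.
K.~G.~Hare and Prandi \cite{HP} later adapted the method to a class of systems in $\R^d$ whose self-similar set is a cube.
Without an assumption on $K$ the implication is false, by examples of K.~G.~Hare \cite{Ha}.

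The purpose of this note is to give a shorter proof of the theorem of Hare, Hare and Rutar, which appears below as Theorem~\ref{t:main}.
The contraction factors may have either sign and need not be commensurate.
The proof starts from the definitions and uses no result of the papers above.

The arguments in \cite{F16} and \cite{HHR} have three steps.
One shows that overlaps of relative length at least $\delta$ are of finitely many types, deduces a uniform lower bound for the relative length of all overlaps, and then applies the first step again with this bound in place of $\delta$.
To allow general contraction factors, the first step in \cite{HHR} constructs an orientation-preserving piece of controlled size inside the overlap, and carries into it a net interval together with its neighbour set.

Here no uniform bound on overlaps has to be established beforehand.
We trace an overlap back to the pair of pieces at which it first appears, and observe that it was cut out there by a copy of one of the points $S_i(0)$, $S_i(1)$.
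This gives a criterion for the \GFTCco{}, Proposition~\ref{p:criterion}, which involves only finitely many points and assumes neither weak separation nor that $K$ is an interval.
Lemma~\ref{l:point} verifies the criterion by counting the pieces that contain a single point.
Orientation plays no part, and net intervals are needed only to state and read off the finite neighbour condition.

Two ideas are taken from earlier work.
The first is that a configuration with the largest possible number of pieces can acquire no new ones when it is mapped into a smaller piece.
This is used in \cite{F16, HHR}, and Feng credits it to \cite{FL}; an argument of this kind already occurs in Schief's work on the open set condition \cite{Sc}.
The second is to compare a pair of words with their prefixes, which is how overlaps are bounded below in \cite{F16, HHR}.
Our contribution is the reduction to finitely many points and the pointwise form of the counting argument.

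\section{Separation conditions and neighbour sets}

\subsection{Iterated function systems}
Throughout, $\mathcal{S}=\{S_i\}_{i=1}^k$ consists of maps $S_i(x)=r_ix+d_i$ of $\R$ with $0<|r_i|<1$, and $K=\bigcup_iS_i(K)$ is its self-similar set.
We suppose that $K$ has more than one point and choose coordinates in which its convex hull is $I=[0,1]$.
In particular, $S_i(I)\subseteq I$ for every $i$.
Put $r_{\min}=\min_i|r_i|$.

For a word $\sigma=\sigma_1\cdots\sigma_n$ in the letters $1,\ldots,k$, write
\begin{equation*}
    S_\sigma=S_{\sigma_1}\circ\cdots\circ S_{\sigma_n},\qquad r_\sigma=r_{\sigma_1}\cdots r_{\sigma_n},\qquad I_\sigma=S_\sigma(I),
\end{equation*}
and let $\sigma^-$ be $\sigma$ with its last letter deleted.
The empty word has $S_\sigma=\Id$ and $r_\sigma=1$.
For each $t>0$, only finitely many words satisfy $|r_\sigma|\geq t$.

For $0<\alpha\leq1$, the words of generation $\alpha$ are the elements of
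\begin{equation*}
    \Lambda_\alpha=\{\sigma:|r_\sigma|<\alpha\leq|r_{\sigma^-}|\}.
\end{equation*}
(A generation $\alpha>1$ contains no non-empty word and can be ignored.)
If $\sigma\in\Lambda_\alpha$ and $\omega$ is any word, then
\begin{equation}\label{e:gen}
    r_{\min}\alpha\leq|r_\sigma|<\alpha\qquad\text{and}\qquad\omega\sigma\in\Lambda_{|r_\omega|\alpha}.
\end{equation}
Every sufficiently long word has a prefix in $\Lambda_\alpha$, so the intervals $I_\sigma$ with $\sigma\in\Lambda_\alpha$ cover $K$.

We use the two separation conditions in the same form as \cite{HHR}.
For their equivalence with the original definitions, see \cite{Ze} and \cite{DLN}.

\begin{definition}\label{d:wsc}
    The \textbf{weak separation condition} holds if there are $x_0\in\R$ and $N\in\mathbb{N}$ such that, for every word $\tau$ and every $\alpha$, the set $\{S_\sigma(S_\tau(x_0)):\sigma\in\Lambda_\alpha\}$ has at most $N$ points in each closed ball of radius $\alpha$.
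\end{definition}

\begin{definition}
    The \textbf{convex generalized finite type condition} holds if the set of maps
    \begin{equation*}
        \mathcal{E}=\bigcup_{\alpha}\bigl\{S_\sigma^{-1}\circ S_\tau:\sigma,\tau\in\Lambda_\alpha,\ S_\sigma((0,1))\cap S_\tau((0,1))\neq\emptyset\bigr\}
    \end{equation*}
    is finite.
    When the numbers $\log|r_i|$ are also rational multiples of one another, this is called the \textbf{convex finite type condition}, \FTCco{}.
\end{definition}

\subsection{Net intervals and their neighbours}
Let $E_\alpha$ be the set of endpoints of the intervals $I_\sigma$, $\sigma\in\Lambda_\alpha$.
A \textbf{net interval} of generation $\alpha$ is an interval $\Delta=[a,b]$ such that $a<b$ are consecutive points of $E_\alpha$ and $(a,b)$ meets $K$.
Write $T_\Delta(x)=a+(b-a)x$.
The following definition is from \cite{HHR} and extends notions introduced in \cite{F3}.

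\begin{definition}
    The \textbf{neighbours} of a net interval $\Delta$ of generation $\alpha$ are the maps $T_\Delta^{-1}\circ S_\sigma$ with $\sigma\in\Lambda_\alpha$ and $\Delta\subseteq I_\sigma$.
    Together they form its \textbf{neighbour set}.
    The \textbf{finite neighbour condition} holds if only finitely many neighbour sets occur over all generations.
\end{definition}

\section{A criterion for the finite neighbour condition}

In this section no separation condition is assumed, and $K$ need not be an interval.
We will delete letters from two words one at a time, so we relax the requirement that the words belong to the same generation.

\begin{notation}
    Call a pair of words $(\sigma,\tau)$ \textbf{balanced} if $r_{\min}\leq|r_\tau/r_\sigma|\leq r_{\min}^{-1}$.
    By \eqref{e:gen}, any two words of the same generation form a balanced pair.
    For $p\in I$, let
    \begin{equation*}
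        \mathcal{H}(p)=\{S_\sigma^{-1}\circ S_\tau:(\sigma,\tau)\text{ is balanced and }S_\sigma(p)\in I_\tau\}.
    \end{equation*}
    For $h=S_\sigma^{-1}\circ S_\tau$, the last condition says that $p\in h(I)$.
    Finally, let
    \begin{equation*}
        P=\{S_i(0),S_i(1):1\leq i\leq k\}\cap(0,1).
    \end{equation*}
\end{notation}

\begin{proposition}\label{p:criterion}
    If $\mathcal{H}(p)$ is finite for each $p\in P$, then $\mathcal{S}$ satisfies the convex generalized finite type condition.
\end{proposition}

\begin{proof}
    Let $\mathcal{G}$ be the finite set consisting of the identity, the maps $S_i^{-1}\circ f$ with $1\leq i\leq k$ and $f\in\bigcup_{p\in P}\mathcal{H}(p)$, and the inverses of these maps.

    Suppose that $\sigma,\tau\in\Lambda_\alpha$ and that $J=I_\sigma\cap I_\tau$ has positive length.
    Write $\sigma=\sigma'\phi$ and $\tau=\tau'\psi$, where the prefixes $\sigma',\tau'$ have as few letters in total as possible subject to
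    \begin{equation*}
        (\sigma',\tau')\text{ is balanced}\qquad\text{and}\qquad I_{\sigma'}\cap I_{\tau'}=J.
    \end{equation*}
    We claim that $g=S_{\sigma'}^{-1}\circ S_{\tau'}$ belongs to $\mathcal{G}$.

    As $\mathcal{G}$ is closed under inverses, we may assume that $|r_{\sigma'}|\leq|r_{\tau'}|$.
    If $\sigma'$ is empty, then so is $\tau'$, and $g=\Id$.
    Otherwise write $\sigma'=\omega i$ with $i$ a letter.
    The pair $(\omega,\tau')$ is balanced, since $|r_{\tau'}/r_\omega|$ is the product of $|r_i|\in[r_{\min},1]$ and $|r_{\tau'}/r_{\sigma'}|\in[1,r_{\min}^{-1}]$.
    By minimality, $I_\omega\cap I_{\tau'}$ is strictly larger than $J$.
    Thus the interval $I_{\tau'}$ meets both $I_{\omega i}$ and $I_\omega\setminus I_{\omega i}$, so it contains an endpoint of $I_{\omega i}$ that is interior to $I_\omega$.
    This endpoint is $S_\omega(p)$ for some $p\in P$.
    Hence $f=S_\omega^{-1}\circ S_{\tau'}\in\mathcal{H}(p)$ and $g=S_i^{-1}\circ f\in\mathcal{G}$, as claimed.

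    Since $I_\sigma$ and $I_\tau$ both contain $J$, we have
    \begin{equation*}
        I_\phi\supseteq S_{\sigma'}^{-1}(J)=I\cap g(I)\qquad\text{and}\qquad I_\psi\supseteq S_{\tau'}^{-1}(J)=I\cap g^{-1}(I).
    \end{equation*}
    These two intersections have positive length and depend only on $g$.
    Each $g\in\mathcal{G}$ therefore allows only finitely many words $\phi$ and $\psi$, and so there are only finitely many possibilities for $S_\sigma^{-1}\circ S_\tau=S_\phi^{-1}\circ g\circ S_\psi$.
\end{proof}

The next statement is one direction of \cite[Thm.~3.4]{HHR}.
We include a proof to keep the argument complete.

\begin{lemma}\label{l:fnc}
    The convex generalized finite type condition implies the finite neighbour condition.
\end{lemma}

\begin{proof}
    The set $X=\{h(0),h(1):h\in\mathcal{E}\}$ is finite and contains $0$ and $1$.
    Let $T=T_\Delta^{-1}\circ S_\sigma$ be a neighbour of a net interval $\Delta$ of generation $\alpha$.
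    An endpoint $a$ of $\Delta$ lies in $I_\sigma$ and is an endpoint of $I_\tau$ for some $\tau\in\Lambda_\alpha$.
    Either $a$ is an endpoint of $I_\sigma$, or the interiors of $I_\sigma$ and $I_\tau$ meet.
    In both cases $S_\sigma^{-1}(a)\in X$.
    So the affine map $T^{-1}$ sends $0$ and $1$ into $X$.
    There are thus at most $(\#X)^2$ neighbours in all, and hence finitely many neighbour sets.
\end{proof}

It is important that the criterion makes no demand at the points $0$ and $1$.

\begin{example}
    Let $S_1(x)=x/3$ and $S_2(x)=2x/3+1/3$, so that $K=I$ and $\mathcal{E}=\{\Id\}$.
    Let $\sigma$ be the letter $2$ followed by $n$ ones, and $\tau$ the letter $1$ followed by $m$ twos.
    Then $S_\sigma(0)=1/3=S_\tau(1)$ and $r_\tau/r_\sigma=2^{m-1}3^{n-m}$.
    For each $m\geq1$ some $n\geq0$ makes the pair balanced, and different values of $m$ give different ratios.
    Hence $\mathcal{H}(0)$ is infinite.
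\end{example}

\section{Weak separation when the self-similar set is an interval}

We now show that, under the hypotheses of the main theorem, the finiteness required in Proposition~\ref{p:criterion} holds at every interior point.

\begin{lemma}\label{l:point}
    If $K=[0,1]$ and $\mathcal{S}$ satisfies the weak separation condition, then $\mathcal{H}(p)$ is finite for every $p\in(0,1)$.
\end{lemma}

\begin{proof}
    For $x\in I$ and $0<\alpha\leq1$, consider the set of maps
    \begin{equation*}
        \mathcal{C}(x,\alpha)=\{S_\sigma:\sigma\in\Lambda_\alpha,\ x\in I_\sigma\}.
    \end{equation*}
    Take $x_0$ and $N$ as in Definition~\ref{d:wsc}.
    The points $S_\tau(x_0)$ come arbitrarily close to both $0$ and $1$, so we can fix two distinct ones, $y_1$ and $y_2$.
    Let $L\geq1+\max_j|y_j|$ be an integer.
    A map in $\mathcal{C}(x,\alpha)$ is determined by its values at $y_1$ and $y_2$, and these lie in $[x-L\alpha,x+L\alpha]$, a union of $L$ balls of radius $\alpha$.
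    Hence $\#\mathcal{C}(x,\alpha)\leq(LN)^2$.

    Call $(z,\beta)$ \emph{maximal} if $\#\mathcal{C}(z,\beta)$ is as large as possible.
    For such a pair and any word $\sigma$,
    \begin{equation}\label{e:max}
        \mathcal{C}(S_\sigma(z),|r_\sigma|\beta)=\{S_\sigma\circ f:f\in\mathcal{C}(z,\beta)\},
    \end{equation}
    because the left side contains the right by \eqref{e:gen} and cannot have more elements.
    In particular, $(S_\sigma(z),|r_\sigma|\beta)$ is again maximal.
    The set
    \begin{equation*}
        Z=\{z\in I:(z,\beta)\text{ is maximal for some }\beta\leq r_{\min}\}
    \end{equation*}
    therefore meets every $I_\sigma$ with $|r_\sigma|\leq r_{\min}$.
    As $K=I$, it is dense in $I$.

    Fix $z\in Z$ and a corresponding $\beta\leq r_{\min}$.
    We show that $\mathcal{H}(z)$ is finite.
    Let $h=S_\sigma^{-1}\circ S_\tau$, where $(\sigma,\tau)$ is balanced and $S_\sigma(z)\in I_\tau$.
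    Put $\gamma=\beta|r_\sigma/r_\tau|$, so that $r_{\min}\beta\leq\gamma\leq1$.
    The intervals $I_\psi$ with $\psi\in\Lambda_\gamma$ cover $K=I$, so $S_\sigma(z)\in I_{\tau\psi}$ for some such $\psi$.
    By \eqref{e:gen}, the word $\tau\psi$ is of generation $|r_\sigma|\beta$.
    Thus $S_\tau\circ S_\psi$ belongs to the left side of \eqref{e:max}, and it follows that
    \begin{equation*}
        h=f\circ S_\psi^{-1}\qquad\text{for some }f\in\mathcal{C}(z,\beta).
    \end{equation*}
    Since $|r_\psi|\geq r_{\min}^2\beta$, there are only finitely many such maps.

    Finally, given $p\in(0,1)$, choose $z_1,z_2\in Z$ with $z_1<p<z_2$ and $z_2-z_1<r_{\min}$.
    If $h\in\mathcal{H}(p)$, the interval $h(I)$ contains $p$ and has length at least $r_{\min}$, so it contains $z_1$ or $z_2$.
    Hence $\mathcal{H}(p)\subseteq\mathcal{H}(z_1)\cup\mathcal{H}(z_2)$ is finite.
\end{proof}

\begin{theorem}[Hare, Hare and Rutar \cite{HHR}]\label{t:main}
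    If $K=[0,1]$ and $\mathcal{S}$ satisfies the weak separation condition, then $\mathcal{S}$ satisfies both the convex generalized finite type condition and the finite neighbour condition.
\end{theorem}

\begin{proof}
    Since $P\subseteq(0,1)$, Lemma~\ref{l:point} verifies the hypothesis of Proposition~\ref{p:criterion}.
    This gives the first conclusion, and Lemma~\ref{l:fnc} gives the second.
\end{proof}

In particular, such a system satisfies the \FTCco{} if its contraction factors are logarithmically commensurate.
We also recover the equivalences of \cite[Cor.~4.6]{HHR}.

\begin{corollary}
    When $K=[0,1]$, the following properties of $\mathcal{S}$ are equivalent:
    \begin{enumerate}
        \item the weak separation condition;
        \item the convex generalized finite type condition;
        \item the finite neighbour condition;
        \item there is $c>0$ such that, for every $0<\alpha\leq1$, distinct points of $E_\alpha$ are at least $c\alpha$ apart.
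    \end{enumerate}
\end{corollary}

\begin{proof}
    We have shown that (1) implies (2) and that (2) implies (3).

    Assume (3), and let $R$ be the largest absolute value of the slope of a neighbour.
    Consecutive points $a<b$ of $E_\alpha$ bound a net interval $\Delta$.
    Some $I_\sigma$ with $\sigma\in\Lambda_\alpha$ contains the midpoint of $\Delta$, and hence all of $\Delta$.
    So $b-a\geq|r_\sigma|/R\geq r_{\min}\alpha/R$, which proves (4).

    Assume (4) and take $x_0=0$.
    If $\sigma\in\Lambda_\alpha$ and $S_\sigma(S_\tau(0))$ lies in a given ball of radius $\alpha$, then $S_\sigma(0)$ and $S_\sigma(1)$ lie in the concentric ball of radius $2\alpha$.
    That ball contains at most $1+4/c$ points of $E_\alpha$.
    There are thus at most $(1+4/c)^2$ possibilities for the map $S_\sigma$, which proves (1).
\end{proof}

\begin{remark}
    In the proof of Theorem~\ref{t:main}, the hypothesis $K=[0,1]$ enters only in Lemma~\ref{l:point}, through the fact that the intervals of each generation cover $[0,1]$.
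    The systems constructed in \cite{Ha} satisfy the WSC but not the \GFTCco{}.
    Proposition~\ref{p:criterion} locates the failure: in any such example, $\mathcal{H}(p)$ is infinite at one of the finitely many points $p\in P$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DLN} Q.-R. Deng, K.-S. Lau and S.-M. Ngai, \emph{Separation conditions for iterated function systems with overlaps}, Contemp. Math. \textbf{600} (2013), 1--20.

\bibitem{F3} D.-J. Feng, \emph{Smoothness of the $L^q$-spectrum of self-similar measures with overlaps}, J. London Math. Soc. (2) \textbf{68} (2003), 102--118.

\bibitem{F16} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. \textbf{18} (2016), 181--193.

\bibitem{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. (9) \textbf{92} (2009), 407--428.

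\bibitem{HHR} K. E. Hare, K. G. Hare and A. Rutar, \emph{When the weak separation condition implies the generalized finite type condition}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1555--1568; arXiv:2002.04575.

\bibitem{Ha} K. G. Hare, \emph{Equicontractive weak separation property on the line does not imply convex finite type condition}, arXiv:2403.00693.

\bibitem{HP} K. G. Hare and J. G. Prandi, \emph{When the weak separation condition implies the generalize finite type in $\R^d$}, arXiv:2511.09451.

\bibitem{LN} K.-S. Lau and S.-M. Ngai, \emph{Multifractal measures and a weak separation condition}, Adv. Math. \textbf{141} (1999), 45--96.

\bibitem{LN2} K.-S. Lau and S.-M. Ngai, \emph{A generalized finite type condition for iterated function systems}, Adv. Math. \textbf{208} (2007), 647--671.

\bibitem{NW} S.-M. Ngai and Y. Wang, \emph{Hausdorff dimension of self-similar sets with overlaps}, J. London Math. Soc. (2) \textbf{63} (2001), 655--672.

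\bibitem{Ru} A. Rutar, \emph{Geometric and combinatorial properties of self-similar multifractal measures}, arXiv:2008.00197.

\bibitem{Sc} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{Ze} M. P. W. Zerner, \emph{Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3529--3539.

\end{thebibliography}

\end{document}
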